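\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{IntroTheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\DeclareMathOperator{\Flag}{Flag}

\title{Systolic presentations and ordered links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Soergel's characterization of the restricted triangular presentations whose flag Cayley complex is systolic. A signed count of edges shows that adjacency in the link of the identity is comparability for a partial order. Parity then rules out diagonal free $5$-cycles, and the five conditions of the theorem become a single condition on this order.
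\end{abstract}

\section{Introduction}

Non-positive curvature is especially useful in group theory when it can be recognized from a finite amount of combinatorial data. Systolic complexes, due to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} and to Haglund \cite{Hag}, provide such a notion: apart from simple connectivity, one only has to inspect the short cycles in vertex links. Their $1$-skeleta are the bridged graphs \cite{Che}. A group $G$ acting properly discontinuously and cocompactly on such a complex is called systolic, and has in particular the following properties:
\begin{enumerate}
\item It admits a biautomatic structure \cite{JS}.
\item Its finitely presented subgroups are again systolic \cite{HM}, \cite{Zad}.
\end{enumerate}

The first complex to try is $\Flag(G,S)$, the flag complex of the Cayley graph for a finite generating set $S\subset G$. Soergel \cite{Soe} determined when it is systolic for the following class of presentations, and applied the answer to Garside groups and Artin groups. One says that $G$ has a \emph{restricted triangular presentation} with respect to $S$ if
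\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item $S\cap S^{-1}=\emptyset$, and $G$ is presented by the relations $ab=c$ that hold between elements $a,b,c\in S$;
\item $abc\neq e$ for all $a,b,c\in S$;
\item $ab\in S$ and $bc\in S$ whenever $a,b,c,abc\in S$.
\end{enumerate}
This is the definition of \cite[Section 3]{Soe}; our references to that paper follow the arXiv version of May 2021. For $s,t\in S$ we write
\[
s\sim_L t \ \text{ if }\ t\in sS \text{ or } s\in tS,
\qquad
s\sim_R t \ \text{ if }\ t\in Ss \text{ or } s\in St.
\]

\begin{IntroTheorem}[Soergel; see Theorem \ref{systolic}]\label{main}
Let $G$ have a restricted triangular presentation with respect to a finite set $S$. Then $\Flag(G,S)$ is a simply connected simplicial complex, and it is systolic exactly when the following hold for all $a,b,c,d,u,v,w,x\in S$.
\begin{enumerate}[label=\arabic*)]
\item If $u\neq w$, $a\neq d$, $ua=wb\in S$ and $ud=wc\in S$, then $u\sim_L w$ or $ua\sim_L ud$.
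\item If $v\neq x$, $a\neq b$, $bv=cx\in S$ and $av=dx\in S$, then $v\sim_R x$ or $av\sim_R bv$.
\item If $v\neq x$, $uv,ux\in S$ and $vb=xc\in S$, then $uvb\in S$ or $v\sim_L x$.
\item If $v\neq x$, $vw,xw\in S$ and $av=dx\in S$, then $avw\in S$ or $v\sim_R x$.
\item If $v\neq x$, $u\neq w$ and $uv,ux,wv,wx\in S$, then $u\sim_R w$ or $v\sim_L x$.
\end{enumerate}
In that case $G$ is a systolic group.
\end{IntroTheorem}

The statement in \cite{Soe} displays only one direction of each relation $\sim_L$ or $\sim_R$. The other is left to the symmetries of a $4$-cycle, as the proof of \cite[Lemma 3.4]{Soe} explains. We spell out both, and Example \ref{symmetry} shows that the statement has to be read in this way.

The original proof, which is the only one we know of, directs the edges of the link of $e$ as in the Cayley graph. It identifies four configurations that force a diagonal. It then searches for them in $5$-cycles, and again in $4$-cycles, going through the possible signs of the vertices and directions of the edges \cite[Remark 3.1, Lemmas 3.2 and 3.3]{Soe}. We avoid this case analysis by reversing the edges between $S^{-1}$ and $S$. The resulting orientation is transitive, by one computation in which a quadrilateral is cut along each of its diagonals. A cycle without diagonals must therefore go alternately up and down, and conditions 1)--5) together say:
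\begin{equation}\tag{$*$}\label{star}
\text{if } p,p'<q,q', \text{ then } p,p' \text{ are comparable or } q,q' \text{ are comparable.}
\end{equation}
All that remains is to write \eqref{star} in terms of generators, which is the counterpart of \cite[Lemma 3.4]{Soe}. The proof uses no outside results.

The order has several precedents. Its restrictions to $S$ and $S^{-1}$ come from the two divisibility orders of \cite[Remark 3.8]{Soe}. Ordering a link by means of cyclically ordered triangles is Haettel's idea of a local poset \cite[Section 4.2]{Hae}, where transitivity is a hypothesis, and \eqref{star} is a strong form of the absence of bowties used there and in \cite{BM}. Haettel and Huang \cite{HH} use a similar poset, made of two copies of a generating set, to build Garside structures on $G\times\mathbb Z$; for systolic presentations they quote Soergel's theorem. In graph theory, (R2) and (R3) are the shortest instances of the axioms of a semi-transitive orientation, and neighbourhoods in semi-transitively oriented graphs are known to be comparability graphs \cite{KP}, \cite{HKP}. Lemma \ref{order} is a version of that fact, and the parity argument in Lemma \ref{squares} is classical. Our contribution is to base the proof of Theorem \ref{main} on this order, and to obtain the order by counting edges.

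Section \ref{prelim} reduces the theorem to a statement about one link, and Section \ref{proof} completes the proof. In Section \ref{weaker}, which is not needed for Theorem \ref{main}, we show that one may either weaken (R3) or omit (R2).

\section{Preliminaries}\label{prelim}

A simplicial complex is \emph{flag} if each finite set of pairwise adjacent vertices spans a simplex. A \emph{diagonal} of an embedded cycle is an edge joining two of its vertices that are not consecutive. A flag complex is \emph{$6$-large} if all its embedded cycles of length $4$ or $5$ have diagonals. A complex is \emph{systolic} if it is connected and simply connected and its vertex links are flag and $6$-large.

Let $S$ be a finite generating set of $G$ satisfying (R1). The Cayley graph has vertex set $G$ and a directed edge $g\to gs$ for all $g\in G$ and $s\in S$. Since $S\cap S^{-1}=\emptyset$, it has neither loops nor multiple edges. It is thus the $1$-skeleton of a flag simplicial complex $X=\Flag(G,S)$, each edge of which carries exactly one direction. We write $L$ for the link of $e$ in $X$. This is the flag complex spanned by $S\sqcup S^{-1}$. Its vertices in $S$ are called \emph{positive}, and those in $S^{-1}$ \emph{negative}.

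\begin{Proposition}\label{reduction}
The complex $X$ is connected and simply connected. It is systolic if and only if $L$ is $6$-large, and in that case $G$ is systolic.
\end{Proposition}

\begin{proof}
As $S$ generates $G$, the complex is connected. By (R1), the word read along an edge loop at $e$ is freely equal to a product of conjugates of words $(abc^{-1})^{\pm1}$ with $a,b,c\in S$ and $ab=c$. Read from any vertex $g$, such a word runs around the $2$-simplex $\{g,ga,gc\}$. Hence the loop is null-homotopic.

Left multiplication is a simplicial action on the locally finite complex $X$, and it is simply transitive on vertices. So it is properly discontinuous and cocompact, and every vertex link is isomorphic to $L$.
\end{proof}

\section{Systolic Cayley Complexes}\label{proof}

We now assume (R1)--(R3). The \emph{weight} $\omega(g_1,\dots,g_n)$ of the closed edge path $g_1,\dots,g_n,g_1$ in $X$ is the number of edges it traverses forwards minus the number it traverses backwards. By (R2), every triangle has weight $\pm1$. For adjacent vertices $p,q$ of $L$, put
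\[
p<q \quad\text{if}\quad \omega(e,p,q)=1.
\]
Reversing a path changes the sign of its weight, so exactly one of $p<q$ and $q<p$ holds.

\begin{Lemma}\label{order}
The relation $<$ is transitive. It is therefore a strict partial order, and two distinct vertices of $L$ are adjacent if and only if they are comparable.
\end{Lemma}

\begin{proof}
Let $p<q<r$. Cutting the quadrilateral $(e,p,q,r)$ along $\{e,q\}$ gives
\[
\omega(e,p,q,r)=\omega(e,p,q)+\omega(e,q,r)=2.
\]
So three of its edges point forwards and one backwards: up to a cyclic shift it is $(g,ga,gab,gabc)$ with $a,b,c,abc\in S$. By (R3) both its diagonals are edges of $X$, so $p$ and $r$ are adjacent. Cutting along $\{p,r\}$ gives
\[
\omega(e,p,r)+\omega(p,q,r)=2.
\]
Both terms are $\pm1$, so both are $1$, and $p<r$.
\end{proof}

We write $p,p'<q,q'$ if each of $p,p'$ is smaller than each of $q,q'$. If moreover $p\neq p'$ and $q\neq q'$, then $(p,q,p',q')$ is an embedded $4$-cycle in $L$, which we call a \emph{square}. Condition \eqref{star} says that every square has a diagonal.

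\begin{Lemma}\label{squares}
The link $L$ is $6$-large if and only if every square has a diagonal.
\end{Lemma}

\begin{proof}
Necessity is clear. Conversely, take an embedded cycle in $L$ of length at least $4$ with no diagonal. By Lemma \ref{order}, each of its vertices is either smaller than both its neighbours or larger than both. These two kinds of vertices alternate. So the length is even, and if it is $4$ the cycle is a square.
\end{proof}

Theorem \ref{main} follows from Proposition \ref{reduction} and the next statement.

\begin{Theorem}\label{systolic}
Let $G$ have a restricted triangular presentation with respect to a finite set $S$. The following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $\Flag(G,S)$ is systolic;
\item every square in $L$ has a diagonal;
\item $S$ satisfies conditions 1)--5) of Theorem \ref{main}.
\end{enumerate}
\end{Theorem}

\begin{proof}
Proposition \ref{reduction} and Lemma \ref{squares} give the equivalence of i) and ii). We show that iii) is ii) written in terms of generators.

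For adjacent $p$ and $q$, the inequality $p<q$ means that exactly two of the elements $p$, $p^{-1}q$, $q^{-1}$ lie in $S$. Hence a negative vertex is never smaller than a positive one, and for $s,t\in S$ we have
\begin{equation}\label{explicit}
s<t\Leftrightarrow t\in sS,\qquad
s<t^{-1}\Leftrightarrow ts\in S,\qquad
s^{-1}<t^{-1}\Leftrightarrow s\in St.
\end{equation}
In particular, after reordering each of its two pairs, a square $p,p'<q,q'$ is written with all its positive vertices first. Its form then depends only on the number of negative vertices. The rows below correspond to the numbers $0,1,2,3,4$, and the last two columns are read off from \eqref{explicit}. All letters denote elements of $S$, and an equation involving $a,b,c,d$ asserts that such elements exist.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|l}
 & square & meaning of the inequalities & meaning of a diagonal\\
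\hline
1) & $u,w<y,z$ & $y=ua=wb$, \ $z=ud=wc$ & $u\sim_L w$ or $y\sim_L z$\\
3) & $v,x<y,u^{-1}$ & $y=vb=xc$, \ $uv,ux\in S$ & $v\sim_L x$ or $uy\in S$\\
5) & $v,x<u^{-1},w^{-1}$ & $uv,ux,wv,wx\in S$ & $v\sim_L x$ or $u\sim_R w$\\
4) & $w,y^{-1}<v^{-1},x^{-1}$ & $vw,xw\in S$, \ $y=av=dx$ & $yw\in S$ or $v\sim_R x$\\
2) & $y^{-1},z^{-1}<v^{-1},x^{-1}$ & $y=av=dx$, \ $z=bv=cx$ & $y\sim_R z$ or $v\sim_R x$
\end{tabular}
\end{center}
The two vertices of each pair must also be distinct. This is automatic when their signs differ, and $y\neq z$ means $a\neq d$ in the first row and $a\neq b$ in the last. Substituting for $y$ and $z$, we see that the squares of a given row all have diagonals precisely when the condition labelling that row holds.
\end{proof}

\begin{Example}\label{symmetry}
Keeping only one direction of each $\sim_L$ and $\sim_R$ makes conditions 1)--5) stronger, so they remain sufficient. They are then no longer necessary. Let $G=\langle t\rangle$ be infinite cyclic and $S=\{t,t^2,t^3,t^4\}$, which satisfies (R1)--(R3). In any embedded cycle of $X$, the two neighbours of the vertex with least exponent are adjacent, so $X$ is systolic. The elements $w=a=t$, $u=b=d=t^2$ and $c=t^3$ satisfy the hypothesis of 1). Yet each of the equations $w=uk$ and $ua=udk$ forces $k=t^{-1}\notin S$.
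\end{Example}

\section{Weaker Hypotheses}\label{weaker}

Conditions (R2) and (R3) served only to construct the order. This makes it easy to see how much of them is needed.

\begin{Remark}
In the proof of Lemma \ref{order}, the diagonal $\{e,q\}$ is present from the start. So one of $ab$ and $bc$ lies in $S\cup S^{-1}$, and hence in $S$ by (R2). Theorem \ref{main} thus holds, with the same proof, if (R3) is weakened to the following: whenever $a,b,c,abc\in S$, we have $ab\in S\Leftrightarrow bc\in S$.
\end{Remark}

The abbreviated definition in the introduction of \cite{Soe} does not mention (R2). The theorem is also true for that definition. To prove this we use two results of Januszkiewicz and \'Swi\k{a}tkowski: a finite dimensional systolic complex is flag \cite[Proposition 1.4]{JS} and contractible \cite[Theorem 4.1]{JS}.

\begin{Proposition}
Theorem \ref{main} holds under the hypotheses \textup{(R1)} and \textup{(R3)} alone.
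\end{Proposition}

\begin{proof}
Proposition \ref{reduction} used only (R1), so it suffices to show that each side of the equivalence implies (R2). That is, we must exclude \emph{cyclic} triangles $g_0\to g_1\to g_2\to g_0$.

A cyclic triangle is a maximal simplex of $X$. Indeed, if a vertex $g$ were joined to all three $g_i$, then two of these edges would both leave $g$ or both enter $g$. After rotating the indices, they are the edges joining $g$ to $g_0$ and $g_2$. Then (R3), applied to $g\to g_0\to g_1\to g_2$ or to $g_0\to g_1\to g_2\to g$, gives $g_0\to g_2$, contradicting $S\cap S^{-1}=\emptyset$. So deleting the interiors of the cyclic triangles leaves a $G$-invariant subcomplex $Y$. It is simply connected, since the proof of Proposition \ref{reduction} uses no cyclic triangle. We must show that $Y=X$.

The complex $X$ is homotopy equivalent to the wedge of $Y$ with one $2$-sphere for each cyclic triangle. If $X$ is systolic, it is contractible, so $Y=X$.

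Suppose instead that 1)--5) hold. The link $L'$ of $e$ in $Y$ is flag, because $Y$ contains every simplex of $X$ of dimension at least $3$. Every triangle of $Y$ has weight $\pm1$, so we can define $<$ on $L'$ as before. Lemma \ref{order} holds for $L'$, since the four vertices in its proof span a $3$-simplex, which lies in $Y$. Lemma \ref{squares}, the formulas \eqref{explicit} and the table then apply unchanged, and show that $L'$ is $6$-large. So $Y$ is systolic, hence flag. As $Y$ and $X$ have the same $1$-skeleton, $Y=X$.
\end{proof}

\begin{thebibliography}{HKP16}

\bibitem[BM10]{BM}
T.~Brady and J.~McCammond.
Braids, posets and orthoschemes.
\emph{Algebr. Geom. Topol.} 10 (2010), 2277--2314.

\bibitem[Che00]{Che}
V.~Chepoi.
Graphs of some CAT(0) complexes.
\emph{Adv. in Appl. Math.} 24 (2000), 125--179.

\bibitem[Hae22]{Hae}
T.~Haettel.
A link condition for simplicial complexes, and CUB spaces.
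arXiv:2211.07857.

\bibitem[HH23]{HH}
T.~Haettel and J.~Huang.
New Garside structures and applications to Artin groups.
arXiv:2305.11622.

\bibitem[Hag03]{Hag}
F.~Haglund.
Complexes simpliciaux hyperboliques de grande dimension.
Preprint, Orsay, 2003.

\bibitem[HKP16]{HKP}
M.~M. Halld\'orsson, S.~Kitaev and A.~Pyatkin.
Semi-transitive orientations and word-representable graphs.
\emph{Discrete Appl. Math.} 201 (2016), 164--171.

\bibitem[HM14]{HM}
R.~G. Hanlon and E.~Mart\'inez-Pedroza.
Lifting group actions, equivariant towers and subgroups of non-positively curved groups.
\emph{Algebr. Geom. Topol.} 14 (2014), 2783--2808.

\bibitem[J\'S06]{JS}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski.
Simplicial nonpositive curvature.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 104 (2006), 1--85.

\bibitem[KP08]{KP}
S.~Kitaev and A.~Pyatkin.
On representable graphs.
\emph{J. Autom. Lang. Comb.} 13 (2008), 45--54.

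\bibitem[Soe23]{Soe}
M.~Soergel.
Systolic complexes and group presentations.
\emph{Groups Geom. Dyn.} 17 (2023), 899--921. arXiv:2105.01345.

\bibitem[Zad14]{Zad}
G.~Zadnik.
Finitely presented subgroups of systolic groups are systolic.
\emph{Fund. Math.} 227 (2014), 187--196.

\end{thebibliography}

\end{document}
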